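\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Typical ranks for ternary forms]{Typical ranks for ternary forms of large degree over local fields}
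\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a random ternary form of degree $d$ over $\QQ_p$, with $p$ odd, has Waring rank $\frac29d^2+O(d)$, which is asymptotically four thirds of the generic rank. The same lower bound holds over $\QQ$ for almost all integer forms. We also find all typical ranks of real ternary forms when the linear forms are confined to a half-plane.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be a field of characteristic zero, and let
\begin{equation}\label{entries}
f=\sum_{|\alpha|=d}\binom{d}{\alpha}a_\alpha X^\alpha
\end{equation}
be a form of degree $d$ over $\KK$. We call the $a_\alpha$ the \emph{entries} of $f$, since they are the entries of the corresponding symmetric tensor. The \emph{Waring rank} $\rk_\KK(f)$ is the length of a shortest expression $f=\sum c_i\ell_i^d$ in which the scalars $c_i$ and the linear forms $\ell_i$ are defined over $\KK$.

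Over $\CC$ almost all forms have the same rank, which was computed by Sylvester in two variables and by Alexander and Hirschowitz \cite{AH} in general. For ternary forms of degree $d\ne 2,4$ this \emph{generic rank} is
\[
\rgen=\left\lceil\tfrac13\tbinom{d+2}{2}\right\rceil=\tfrac16d^2+O(d).
\]

Over the other local fields of characteristic zero, namely $\RR$ and the finite extensions of $\QQ_p$, several ranks can occur on open sets. They are called \emph{typical}. One would like to know which they are, and which of them a random form has.

Real binary forms are well understood. Their typical ranks fill the interval from the generic rank to $d$ \cite{CO,CR,Ble}, and the regions of constant rank are separated by duals of coincident root loci \cite{LS,BS}. As Brambilla and Staglian\`o point out in \cite{BS}, much less is known in more variables. For real ternary forms the literature offers results in low degree \cite{BBO,MMSV} and the general upper bound $2\rgen$ of \cite{BT}. Ranks over other fields are studied in \cite{Rez,BB}, and the probabilities of the typical ranks of certain real tensors in \cite{BER}. Recently Buczy\'nski and Micha{\l}ek \cite{BM} showed that every real $n\times n\times n$ tensor has rank at most $(1+o(1))$ times the generic rank. For these tensors, then, passing from $\CC$ to $\RR$ does not change the leading term.

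Our main result determines the rank of a random $p$-adic ternary form up to a linear error. Here the leading term does change, and the new one is the same for all odd $p$.

\begin{theorem}[Theorems~\ref{lower} and \ref{upper}]\label{main}
Let $p$ be odd, let $\KK$ be a finite extension of $\QQ_p$ with residue field $\FF_q$, and let $d\ge\max\{10,q^{3/4}\}$. Let $f$ be a ternary form of degree $d$ whose entries are independent and Haar distributed in the ring of integers of $\KK$. Then, with probability at least $1-2q^{-d}$,
\[
\tfrac29d^2-50d\;<\;\rk_\KK(f)\;\le\;\tfrac29d^2+3d .
\]
\end{theorem}

We know of no earlier determination of the rank of a random form of large degree in more than two variables over a local field other than $\CC$. The lower bound also holds for $p=2$, and it depends only on the reduction of $f$. It follows that the integer ternary forms of rank at most $\frac29d^2-50d$ over $\QQ$ have upper density at most $d^{-d}$ (Corollary~\ref{rational}).

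The constant $\frac29$ is explained by double curves. When a decomposition is reduced modulo $p$, its points are forced into the finite set $\PP^2(\FF_q)$. If the span of the points specialized to the span of their limit scheme, a count would give the rank $\frac14d^2$. We show that this specialization can fail only in a controlled way: a curve $G=0$ of degree $a$ absorbs at least $a(d+3-a)$ of the points, and $f$ is replaced by its derivative with respect to $G^2$. A random form is first annihilated by a square when $a$ is about $d/3$, and $\frac13\cdot\frac23=\frac29$.

Over $\RR$ one can confine the points by hand. Positivity then prevents squares from annihilating $f$, and a more elementary argument gives an exact answer.

\begin{theorem}[Theorem~\ref{real}]\label{mainreal}
Let $\Omega$ be a nonempty open subset of a half-plane in $\RR^2$. Allow only the linear forms $uX_1+vX_2+X_3$ with $(u,v)\in\Omega$. Then the typical ranks of real ternary forms of degree $d$ are exactly the integers from $\rgen$ to $\lfloor (d+2)^2/4\rfloor$.
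\end{theorem}

This covers, for instance, decompositions into powers of linear forms with positive coefficients. We do not determine the typical ranks for unrestricted real decompositions; see Remark~\ref{open}.

Section~\ref{prelim} collects what we need about typical ranks and finite subschemes of the plane. Section~\ref{double} relates decompositions to double curves. Its central result is Theorem~\ref{reduction}, which holds over any discrete valuation ring, and Theorem~\ref{converse} is a partial converse. Theorems~\ref{main} and \ref{mainreal} are proved in Section~\ref{typical}.

\section{Preliminaries}\label{prelim}

\subsection{Forms and apolarity}

For a ring $R$, let $S_j=S_j(R)=R[x,y,z]_j$. This is free of rank $N_j=\binom{j+2}{2}$ for $j\ge0$, and zero for $j<0$. We identify the ternary form \eqref{entries} with the functional $f\in S_d(\KK)^\vee$ that sends the monomial with exponent $\alpha$ to $a_\alpha$. The power $(u_1X_1+u_2X_2+u_3X_3)^d$ then becomes the evaluation $\ev_u$ at $u\in\KK^3$. If $f=\sum c_i\ev_{u_i}$, then $f$ vanishes on every $F\in S_d$ that vanishes at the points $[u_i]\in\PP^2(\KK)$.

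Suppose that $\KK$ is the fraction field of a discrete valuation ring $R$ with residue field $k$. A form with entries in $R$ is an element of $S_d(R)^\vee$, and we write $\bar f\in S_d(k)^\vee$ for its reduction.

\subsection{Typical ranks over local fields}

Let $\KK$ be a local field of characteristic zero, and let $\Omega\subseteq\PP^2(\KK)$ be open and nonempty. We denote by $\Sigma_r$ the set of forms $\sum_{i=1}^rc_i\ev_{u_i}$ with $c_i\in\KK$ and $[u_i]\in\Omega$. The rank $r$ is \emph{typical} if $\Sigma_r\setminus\Sigma_{r-1}$ has nonempty interior. Except in Theorem~\ref{real}, we take $\Omega=\PP^2(\KK)$.

The following lemma is proved in \cite{BBO} for the usual real rank, and the argument carries over.

\begin{lemma}\label{interval}
Let $r_*$ be the least integer for which $\Sigma_{r_*}$ is dense. The typical ranks are the integers $r$ with $\rgen\le r\le r_*$.
\end{lemma}

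\begin{proof}
For $r<\rgen$ the set $\Sigma_r$ lies in a proper subvariety. For $r\ge\rgen$ the polynomial map parametrizing $\Sigma_r$ is a submersion on a dense set, so $\Sigma_r$ lies in the closure of its interior. Hence $\rgen$ is the smallest typical rank. Clearly no rank above $r_*$ is typical.

Suppose that $r>\rgen$ is not typical. Then the interior of $\Sigma_r$ lies in $\overline{\Sigma_{r-1}}$, and so does $\Sigma_r$. Thus $\overline{\Sigma_{r-1}}$ is stable under adding elements of $\Sigma_1$. These span the space of forms, so $\Sigma_{r-1}$ is dense and $r>r_*$.
\end{proof}

As over $\RR$, the boundaries between $p$-adic typical ranks lie in a hypersurface.

\begin{lemma}\label{boundary}
If $\KK$ is a finite extension of $\QQ_p$, then $\overline{\Sigma_r}\setminus\Sigma_r$ is contained in an algebraic hypersurface. In particular, it has Haar measure zero.
\end{lemma}

\begin{proof}
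The set $\Sigma_r$ is the image of a polynomial map. By quantifier elimination \cite{Mac,PR}, it is a finite Boolean combination of sets $\{f: P(f)\text{ is an $n$-th power in }\KK\}$, where $P$ is a nonzero polynomial. The nonzero $n$-th powers form an open subgroup of $\KK^*$. So membership in $\Sigma_r$ is locally constant away from the zeros of these finitely many polynomials.
\end{proof}

\subsection{Finite subschemes of the plane}

We first recall Lustig's formula \cite{Lus}. It reflects the fact that the punctual Hilbert scheme of length $j$ of a smooth surface has dimension $j-1$.

\begin{proposition}\label{lustig}
Let $B$ be a two-dimensional regular local ring whose residue field has $\kappa$ elements. For $\sigma>1$,
\[
\sum_{I}[B:I]^{-\sigma}=\prod_{j\ge1}\bigl(1-\kappa^{\,j-1-j\sigma}\bigr)^{-1},
\]
where $I$ runs over the ideals of finite index in $B$.
\end{proposition}

We also use two classical facts. The first is the Cayley--Bacharach theorem, see \cite{EGH}. The second holds because the powers of a complete intersection ideal are unmixed, see \cite[Appendix~6]{ZS}.

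\begin{proposition}\label{ci}
Suppose that $g\in S_\alpha(\KK)$ and $h\in S_\beta(\KK)$ meet transversally in $\alpha\beta$ points $[u_i]\in\PP^2(\KK)$.
\begin{enumerate}
\item There are nonzero $c_i\in\KK$ such that $\sum c_i\ev_{u_i}=0$ on $S_{\alpha+\beta-3}$.
\item Every form that is singular at all the $[u_i]$ belongs to the ideal $(g^2,gh,h^2)$.
\end{enumerate}
\end{proposition}

The last lemma is a real version of a theorem of Motzkin and Taussky \cite{MT}. It is needed only for Theorem~\ref{real}.

\begin{lemma}\label{commuting}
A pair $(X,Y)$ of commuting real matrices with real eigenvalues is a limit of pairs that are simultaneously diagonalizable over $\RR$.
\end{lemma}

\begin{proof}
We use induction on the size. If one of the matrices has two distinct eigenvalues, the pair splits as a direct sum and the induction applies. After subtracting scalars, we may therefore assume that both are nilpotent. If $X$ has a single Jordan block, then $Y=P(X)$ for a polynomial $P$. In this case we take the pairs $(X',P(X'))$, where $X'$ is close to $X$ and has distinct real eigenvalues.

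Otherwise, the centralizer of $X$ modulo its radical is a product of matrix algebras $M_{m_i}(\RR)$ with $\sum m_i\ge2$. In suitable bases the image of $Y$ is strictly upper triangular. Choose $E$ in the centralizer whose image is diagonal, with one entry $1$ and all others $0$. The spectrum of an element can be computed modulo the radical, so $Y+tE$ has spectrum $\{0,t\}$. For $t\neq0$ the pair $(X,Y+tE)$ splits, and we let $t\to0$.
\end{proof}

\section{Waring decompositions and double curves}\label{double}

In this section we describe the reductions of forms of given rank. Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $\KK$ and residue field $k$. The difficulty is that the coefficients $c_i$ of a decomposition need not lie in $R$, and then $\bar f$ need not lie in the span of the limit of the points. This is the phenomenon behind the non-saturated ideals of border apolarity \cite{BuBu}.

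We place the points on a curve and use the classical dictionary between secant spaces and subsheaves of rank two bundles \cite{LN}. Instead of the limit of the points, we take the limit of the subsheaf. A related use of extensions on surfaces is made by Arcara and Bertram \cite{AB}, where the ratio $\frac29$ also appears.

\begin{theorem}\label{reduction}
Let $f\in S_d(R)^\vee$ be a $\KK$-linear combination of the evaluations at a set $Z\subset\PP^2(\KK)$ of $r$ points. Suppose that $Z$ lies on a curve of degree $s$, with $1\le s\le d$. Then there are a nonzero form $G\in S_a(k)$, with $0\le a\le s$, and a finite subscheme $W\subset\PP^2_k$ such that:
\begin{enumerate}
\item\label{r1} $a(d+3-a)+\deg W\le r$;
\item\label{r2} every point of $W$ lies on the curve $G=0$ or is the reduction of a point of $Z$;
\item\label{r3} $\bar f(G^2A)=0$ for all $A\in H^0(\cI_W(d-2a))$.
\end{enumerate}
\end{theorem}

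\begin{proof}
Choose $Q\in S_s(R)$ vanishing on $Z$ with $\bar Q\neq0$. It defines a scheme $C\subset\PP^2_R$ that is flat over $R$. The fibres $C_\KK$ and $C_k$ are plane curves of degree $s$, possibly reducible or non-reduced. Their dualizing sheaves are the restrictions of $\omega=\cO_C(s-3)$.

\smallskip
We first attach a vector bundle to $f$. The sequence
\[
0\to\cO_{\PP^2}(-d-3)\xrightarrow{\ Q\ }\cO_{\PP^2}(s-d-3)\to\omega(-d)\to0
\]
identifies $H^1(C,\omega(-d))$ with the module of functionals in $S_d(R)^\vee$ that vanish on $QS_{d-s}$. Since $f$ is such a functional, it defines an extension
\begin{equation}\label{ext}
0\to\omega\to\cV\to\cO_C(d)\to0 .
\end{equation}
Up to sign, the coboundary map $H^0(\cO_C(d))\to H^1(\omega)\simeq R$ is induced by $f$. On the special fibre it is induced by $\bar f$.

Let $L\subseteq\cO_{C_\KK}(d)$ be the subsheaf of sections vanishing on $Z$. By Serre duality, $\Ext^1(L,\omega_\KK)=H^0(L)^\vee$, and the pullback of \eqref{ext} to $L$ corresponds to the restriction of $f$ to $H^0(L)$. This restriction is zero, so $L$ lifts to a subsheaf of $\cV_\KK$.

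Let $\cL\subset\cV$ be the sheaf of sections whose restriction to the generic fibre lies in this lift. Both $\cL$ and $\cV/\cL$ have no $\pi$-torsion, so they are flat over $R$. Hence $\cL_k$ is a subsheaf of $\cV_k$, and it has the same Hilbert polynomial as $L$:
\begin{equation}\label{hilb}
\chi(\cL_k(t))=\chi(\cO_{C_k}(d+t))-r .
\end{equation}

\smallskip
Next we define $G$ and $W$. The map $\cL\to\cO_C(d)$ is injective, because it is so on the generic fibre. Its cokernel is $\cO_Y(d)$ for a closed subscheme $Y\subset C$ with $Y_\KK=Z$. The scheme $Y$ need not be flat over $R$. Reducing modulo $\pi$ gives an exact sequence
\begin{equation}\label{four}
0\to\cN\to\cL_k\to\cO_{C_k}(d)\to\cO_{Y_k}(d)\to0 .
\end{equation}
The sheaf $\cN$ has two descriptions. It is the intersection $\cL_k\cap\omega_k$ inside $\cV_k$. By the snake lemma, it is also isomorphic to the kernel of multiplication by $\pi$ on $\cO_Y(d)$.

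Write the ideal sheaf of $Y_k$ in $\PP^2_k$ as $G\cdot\cI_W$, where $G$ is a form of some degree $a\ge0$ and $W$ is finite. This ideal contains $\bar Q$, so $G$ divides $\bar Q$ and $a\le s$. Let $\Gamma$ be the curve $G=0$, which is empty if $a=0$.

By its second description, $\cN$ is annihilated by $G\cdot\cI_W$. So $G\cN$ has finite support. By the first description, $G\cN$ is a subsheaf of the line bundle $\omega_k(a)$. Since $C_k$ has no embedded points, we obtain
\begin{equation}\label{kill}
G\cN=0 .
\end{equation}
All three assertions follow from this.

\smallskip
By \eqref{kill}, the sheaf $\cN$ is contained in $(\bar Q/G)\,\cO_{C_k}(a-3)\simeq\cO_\Gamma(a-3)$. For $t\gg0$, equations \eqref{hilb} and \eqref{four} therefore give
\begin{align*}
r&=\chi(\cO_{Y_k}(d+t))-\chi(\cN(t))\\
&\ge\deg W+\chi(\cO_\Gamma(d+t))-\chi(\cO_\Gamma(a-3+t))
=\deg W+a(d+3-a).
\end{align*}
This is \eqref{r1}.

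Away from $\Gamma$ we have $\cN=0$. There $Y$ is flat over $R$, so it is the closure of $Z$, and its special fibre is $W$. This gives \eqref{r2}.

Finally, let $A\in H^0(\cI_W(d-2a))$. The section $GA$ of $\cO_{C_k}(d-a)$ vanishes on $Y_k$. By \eqref{four}, on some open cover it lifts to sections $v_i$ of $\cL_k(-a)$, and the differences $v_i-v_j$ lie in $\cN(-a)$. By \eqref{kill}, the sections $Gv_i$ glue to a global section of $\cL_k\subseteq\cV_k$ that lifts $G^2A$. Hence the coboundary of $G^2A$ vanishes, which is \eqref{r3}.
\end{proof}

\begin{corollary}\label{third}
Let $d\ge2$, and let $f\in S_d(R)^\vee$ have rank $r\le\frac29d^2$ over $\KK$. Then the conclusions of Theorem~\ref{reduction} hold with $a<d/3$.
\end{corollary}

\begin{proof}
For $s=\lfloor 2d/3\rfloor$ we have $N_s>\frac29d^2$, so the points of a shortest decomposition lie on a curve of degree $s$. If $d/3\le a\le 2d/3$, then $a(d+3-a)>\frac29d^2$, which contradicts part \eqref{r1} of the theorem.
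\end{proof}

We now show that double curves really do give short decompositions. The curve $G=0$ may have no $\KK$-points at all, so we add a line to it and perturb the union. The last step of the proof, which turns a linear relation among powers into a limit of decompositions, is standard; compare the decompositions of zero in \cite{BM}.

\begin{theorem}\label{converse}
Let $\KK$ be a local field of characteristic zero, and let $f\in S_d(\KK)^\vee$. Suppose that $f$ vanishes on $G^2S_{d-2a}$ for some nonzero $G\in S_a(\KK)$ with $2a\le d$. Then $f$ is a limit of forms of rank at most $(a+1)(d+2-a)$ over $\KK$.
\end{theorem}

\begin{proof}
Put $\alpha=a+1$ and $\beta=d+2-a$, and let
\[
g_\varepsilon=zG+\varepsilon\prod_{i=1}^{\alpha}(x-iy).
\]
The subspaces $g_\varepsilon^2S_{d-2\alpha}$ have constant dimension and vary continuously with $\varepsilon$. The form $f$ vanishes on the one with $\varepsilon=0$. So $f$ is a limit of forms $f_\varepsilon$ that vanish on $g_\varepsilon^2S_{d-2\alpha}$, with $\varepsilon\ne0$. It suffices to prove the statement for one such $f_\varepsilon$. Write $g=g_\varepsilon$.

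The curve $g=0$ meets the line $z=0$ in $\alpha$ distinct $\KK$-points. By the implicit function theorem, the same is true for the line $z=\tau y$ when $\tau$ is small. Let $h$ be the product of the equations of $\beta$ distinct such lines. Their common point $(1:0:0)$ is not on $g=0$. Hence $g$ and $h$ meet transversally in $\alpha\beta$ points $[u_i]\in\PP^2(\KK)$.

Both $gh$ and $h^2$ have degree larger than $d$. By Proposition~\ref{ci}(2), a form of degree $d$ whose gradient vanishes at all the $u_i$ lies in $g^2S_{d-2\alpha}$, and so is killed by $f_\varepsilon$. Thus there are vectors $v_i\in\KK^3$ with
\[
f_\varepsilon(F)=\sum_i v_i\cdot\nabla F(u_i)\qquad\text{for all }F\in S_d .
\]
Since $\alpha+\beta-3=d$, Proposition~\ref{ci}(1) gives a relation $\sum c_i\ev_{u_i}=0$ on $S_d$ with all $c_i\ne0$. Therefore
\[
f_\varepsilon=\lim_{\delta\to0}\ \sum_{i=1}^{\alpha\beta}\frac{c_i}{\delta}\,\ev_{u_i+\delta v_i/c_i}.\qedhere
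\]
\end{proof}

\section{Typical ranks for ternary forms}\label{typical}

\subsection{The $p$-adic case}

Let $\KK$ be a finite extension of $\QQ_p$, with ring of integers $R$ and residue field $k=\FF_q$. A \emph{random form} is a Haar distributed element of $S_d(R)^\vee$. Its reduction is uniformly distributed in $S_d(k)^\vee$.

\begin{theorem}\label{lower}
Let $d\ge2$ and $t\ge0$. Among the elements of $S_d(k)^\vee$, the proportion that are reductions of forms of rank at most $\frac29d^2-t$ over $\KK$ is at most
\[
\exp\bigl(50d+26q^{3/4}\bigr)\,q^{-9t/4}.
\]
If $d\ge q^{3/4}$ and $t=50d$, this is at most $q^{-d}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{third}, each such reduction vanishes on $G^2H^0(\cI_W(d-2a))$ for some pair $(G,W)$ with
\[
a=\deg G<\tfrac d3,\qquad \deg W\le w_a:=\tfrac29d^2-t-a(d+3-a).
\]
Moreover, $W$ is supported on the set $T_G$ consisting of $\PP^2(k)$ and the closed points of the curve $G=0$. The space $G^2H^0(\cI_W(d-2a))$ has dimension at least $N_{d-2a}-\deg W$. So a given pair accounts for a proportion of at most
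\begin{equation}\label{onepair}
q^{\deg W-N_{d-2a}}\le q^{\frac94w_a-N_{d-2a}}\cdot q^{-\frac54\deg W}.
\end{equation}

We fix $G$ and sum the last factor over all finite schemes $W$ supported on $T_G$. Write $q_\xi$ for the size of the residue field of a closed point $\xi$. Proposition~\ref{lustig} with $\sigma=\frac54$ gives
\[
\sum_Wq^{-\frac54\deg W}=\prod_{\xi\in T_G}\prod_{j\ge1}\bigl(1-q_\xi^{-1-j/4}\bigr)^{-1}
\le\exp\Bigl(13\sum_{\xi\in T_G}q_\xi^{-5/4}\Bigr).
\]
Here we used that $-\log(1-u)\le2u$ for $0\le u\le\frac12$, and that $2/(1-2^{-1/4})<13$.

The set $\PP^2(k)$ has at most $2q^2$ points. The form $G$ has at most $aq^{2i}$ zeros in $\FF_{q^i}^3$, so the curve $G=0$ has at most $2aq^i$ closed points of degree $i$. Hence
\[
\sum_{\xi\in T_G}q_\xi^{-5/4}\le2q^{3/4}+2a\sum_{i\ge1}q^{-i/4}\le2q^{3/4}+11a .
\]
As $a<d/3$, the sum over $W$ is at most $\exp(26q^{3/4}+48d)$.

There are at most $q^{N_a}$ choices of $G$ of degree $a$. Together with the first factor in \eqref{onepair}, they contribute a power of $q$ with exponent
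\[
N_a-N_{d-2a}+\tfrac94w_a=-\tfrac14a(d-3a+9)-\tfrac32d-\tfrac94t\le-\tfrac94t .
\]
Summing over the at most $d$ values of $a$ proves the first assertion. The second follows because $e^{76}<2^{110}$.
\end{proof}

For the opposite inequality we must find a square that annihilates $f$. We do this over $k$ by the second moment method, and then lift the solution.

\begin{theorem}\label{upper}
Let $p$ be odd and $d\ge10$. With probability at least $1-q^{-d}$, a random form has rank at most $\frac29d^2+3d$ over $\KK$.
\end{theorem}

\begin{proof}
Put $a=\lceil d/3\rceil+1$ and $b=d-2a$, and write $n=N_a$ and $m=N_b$. Then $0\le b\le a-3$, and so
\begin{equation}\label{surplus}
n-m\ge N_a-N_{a-3}=3a\ge d+3 .
\end{equation}

Let $\mathcal G$ be the set of forms in $S_a(k)$ that are irreducible over $k$, taken up to scalars. We have $N_i+N_{a-i}-2=n-1-i(a-i)$, with $q\ge3$ and $a\ge5$. So the number of reducible forms up to scalars is at most
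\[
\tfrac94\,q^{n-1}\sum_{1\le i\le a/2}q^{-i(a-i)}\le\tfrac12q^{n-1}.
\]
Hence $|\mathcal G|\ge\frac12q^{n-1}$.

Call $G\in\mathcal G$ a \emph{solution} if $\bar f$ vanishes on $G^2S_b$. This event has probability $q^{-m}$. For distinct $G,G'\in\mathcal G$, a form in $G^2S_b\cap G'^2S_b$ is divisible by $G^2G'^2$, which has degree $4a>d$. The intersection is therefore zero, and the two events are independent. It follows that the number of solutions has mean
\[
\mu=|\mathcal G|\,q^{-m}\ge\tfrac12q^{n-m-1}
\]
and variance at most $\mu$. By Chebyshev's inequality, there are more than $\mu/2$ solutions, except with probability at most $8q^{m-n+1}$.

Call a solution $G$ \emph{singular} if $\bar f$ also vanishes on $GAS_a$ for some nonzero $A\in S_b(k)$. Since $G$ is irreducible and $b<a$, the intersection $GAS_a\cap G^2S_b$ is the line spanned by $G^2A$. So, given that $G$ is a solution, a fixed $A$ has this property with probability $q^{1-n}$. There are at most $q^m/2$ choices of $A$ up to scalars. The expected number of singular solutions is thus at most $\frac12\mu q^{m-n+1}$. By Markov's inequality, there are fewer than $\mu/2$ of them, except with probability at most $q^{m-n+1}$.

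By \eqref{surplus}, a nonsingular solution exists with probability at least $1-9q^{-d-2}\ge1-q^{-d}$. Assume that it does, and consider the quadratic map
\[
S_a(R)\to S_b(R)^\vee,\qquad G\mapsto\bigl(A\mapsto f(G^2A)\bigr).
\]
Its differential at $G$ sends $B$ to the functional $A\mapsto2f(GAB)$. As $p$ is odd, this differential is surjective modulo $\pi$ at a nonsingular solution. By Hensel's lemma there is a nonzero $G\in S_a(R)$ such that $f$ vanishes on $G^2S_b$.

By Theorem~\ref{converse}, the form $f$ lies in $\overline{\Sigma_r}$ for
\[
r=(a+1)(d+2-a)\le\tfrac{d+8}{3}\cdot\tfrac{2d+3}{3}\le\tfrac29d^2+3d .
\]
By Lemma~\ref{boundary}, almost every such $f$ lies in $\Sigma_r$.
\end{proof}

Theorem~\ref{main} is now proved. The lower bound has two further consequences.

\begin{corollary}\label{many}
Let $p$ be any prime and $d\ge\max\{2,q^{3/4}\}$. Every integer between $\rgen$ and $\frac29d^2-50d$ is a typical rank over $\KK$. In particular, there are at least $\frac1{18}d^2-O(d)$ typical ranks.
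\end{corollary}

\begin{proof}
For $r\le\frac29d^2-50d$, Theorem~\ref{lower} shows that $\Sigma_r$ misses a whole residue class. So it is not dense, and Lemma~\ref{interval} applies.
\end{proof}

\begin{corollary}\label{rational}
Let $d\ge10$. Among the ternary forms of degree $d$ with integer coefficients in $[-H,H]$, the proportion with $\rk_\QQ(f)\le\frac29d^2-50d$ is at most $d^{-d}+o(1)$ as $H\to\infty$.
\end{corollary}

\begin{proof}
Choose a prime $p$ with $d<p\le2d$, so that $p^{3/4}\le d$. The multinomial coefficients in \eqref{entries} are units modulo $p$. Hence the entries of $f$ are $p$-adic integers, and $\bar f$ becomes uniformly distributed as $H\to\infty$. Since $\rk_\QQ(f)\ge\rk_{\QQ_p}(f)$, we conclude by Theorem~\ref{lower}.
\end{proof}

\subsection{The real case with restricted linear forms}

Setting $z=1$, we regard a real form of degree $d$ as a functional on the polynomials in $x,y$ of degree at most $d$. A decomposition with points in $\Omega\subset\RR^2$ is then a signed atomic measure on $\Omega$ with prescribed moments, as in \cite{DS}. The lower bound below is a signature argument of the kind used in \cite{BBO}. The upper bound smooths the local apolar scheme of Bernardi and Ranestad \cite{BR} by real points.

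\begin{theorem}\label{real}
Let $d\ge1$, and let $\Omega$ be a nonempty open subset of a half-plane in $\RR^2$. The typical ranks with respect to $\Omega$ are the integers $r$ with $\rgen\le r\le\lfloor(d+2)^2/4\rfloor$.
\end{theorem}

\begin{proof}
Put $j=\lfloor d/2\rfloor$ and $j'=d-1-j$, so that $N_j+N_{j'}=\lfloor(d+2)^2/4\rfloor$. By Lemma~\ref{interval}, we must show that $r_*=N_j+N_{j'}$.

Choose affine coordinates with $x>0$ on $\Omega$, and let $f_0$ be integration over a disc on which $x<0$. For all $f$ near $f_0$, the quadratic forms
\[
P\mapsto f(P^2)\quad(\deg P\le j),\qquad\qquad P\mapsto-f(xP^2)\quad(\deg P\le j')
\]
are positive definite. Consider a decomposition of $f$ with points in $\Omega$. The first form forces at least $N_j$ of its coefficients to be positive, and the second forces at least $N_{j'}$ to be negative. Hence $r_*\ge N_j+N_{j'}$.

For the converse, move the origin into $\Omega$ and let $\mathfrak m=(x,y)$. Given any $f$, extend it to $\RR[x,y]$ by zero on $\mathfrak m^{d+1}$. Let $B$ be the quotient of $\RR[x,y]$ by the largest ideal on which $f$ vanishes. The pairing $(P,P')\mapsto f(PP')$ embeds $\mathfrak m^{j+1}B$ in the dual of $\RR[x,y]/\mathfrak m^{j'+1}$. Thus $\dim B\le N_j+N_{j'}$.

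Let $X$ and $Y$ be the operators of multiplication by $x$ and $y$ on $B$. They commute and are nilpotent. If $\lambda\in B^\vee$ is induced by $f$, then $f(P)=\lambda(P(X,Y)1)$. By Lemma~\ref{commuting}, we can approximate $(X,Y)$ by pairs $(X',Y')$ that are simultaneously diagonalizable over $\RR$. The functionals $P\mapsto\lambda(P(X',Y')1)$ tend to $f$. Each of them is a combination of the evaluations at the joint eigenvalues of $(X',Y')$. There are at most $\dim B$ such points, and they tend to the origin, so eventually they lie in $\Omega$. Hence $r_*\le N_j+N_{j'}$.
\end{proof}

\begin{remark}\label{open}
Two cases remain open. For $p=2$ the lifting step in Theorem~\ref{upper} fails, and we have proved only the lower bound of Theorem~\ref{main}.

For unrestricted real decompositions, Theorem~\ref{converse} still holds, but the counting arguments have no direct analogue. We expect that a real ternary form drawn from the Kostlan Gaussian distribution also has rank $(\frac29+o(1))d^2$ with probability tending to one. A proof would seem to require an archimedean version of Theorem~\ref{reduction} that is uniform in $d$.
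\end{remark}

\begin{thebibliography}{MMSV}

\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[AB]{AB} D. Arcara and A. Bertram, \emph{Reider's theorem and Thaddeus pairs revisited}, arXiv:0904.3500.

\bibitem[BB]{BB} E. Ballico and A. Bernardi, \emph{Typical and admissible ranks over fields}, arXiv:1604.02342.

\bibitem[BBO]{BBO} A. Bernardi, G. Blekherman, and G. Ottaviani, \emph{On real typical ranks}, Boll. Unione Mat. Ital. \textbf{11} (2018), 293--307.

\bibitem[BR]{BR} A. Bernardi and K. Ranestad, \emph{On the cactus rank of cubic forms}, J. Symbolic Comput. \textbf{50} (2013), 291--297.

\bibitem[Ble]{Ble} G. Blekherman, \emph{Typical real ranks of binary forms}, Found. Comput. Math. \textbf{15} (2015), 793--798.

\bibitem[BT]{BT} G. Blekherman and Z. Teitler, \emph{On maximum, typical and generic ranks}, Math. Ann. \textbf{362} (2015), 1021--1031.

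\bibitem[BS]{BS} M. C. Brambilla and G. Staglian\`o, \emph{Algebraic boundaries among typical ranks for real binary forms of arbitrary degree}, Found. Comput. Math. \textbf{21} (2021).

\bibitem[BER]{BER} P. Breiding, S. Eggleston, and A. Rosana, \emph{Typical ranks of random order-three tensors}, arXiv:2407.08371.

\bibitem[BuBu]{BuBu} W. Buczy\'nska and J. Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. \textbf{170} (2021), 3659--3702.

\bibitem[BM]{BM} J. Buczy\'nski and M. Micha{\l}ek, \emph{The asymptotics of maximal rank of three-way tensors}, arXiv:2611.34052.

\bibitem[CR]{CR} A. Causa and R. Re, \emph{On the maximum rank of a real binary form}, Ann. Mat. Pura Appl. \textbf{190} (2011), 55--59.

\bibitem[CO]{CO} P. Comon and G. Ottaviani, \emph{On the typical rank of real binary forms}, Linear Multilinear Algebra \textbf{60} (2012), 657--667.

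\bibitem[DS]{DS} P. J. di Dio and K. Schm\"udgen, \emph{The multidimensional truncated moment problem: Carath\'eodory numbers}, arXiv:1703.01494.

\bibitem[EGH]{EGH} D. Eisenbud, M. Green, and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.

\bibitem[LS]{LS} H. Lee and B. Sturmfels, \emph{Duality of multiple root loci}, J. Algebra \textbf{446} (2016), 499--526.

\bibitem[Lus]{Lus} G. Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. \textbf{14} (1955), 309--330.

\bibitem[Mac]{Mac} A. Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic \textbf{41} (1976), 605--610.

\bibitem[MMSV]{MMSV} M. Micha{\l}ek, H. Moon, B. Sturmfels, and E. Ventura, \emph{Real rank geometry of ternary forms}, Ann. Mat. Pura Appl. \textbf{196} (2017), 1025--1054.

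\bibitem[MT]{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[PR]{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic fields}, Lecture Notes in Math. 1050, Springer, 1984.

\bibitem[Rez]{Rez} B. Reznick, \emph{On the length of binary forms}, arXiv:1007.5485.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
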